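# Mean-Field Scheme for the Hubbard Model with a Uniformly Small Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Ground state energies and on-site density correlations of the Hubbard model are obtained from product states of Bogoliubov quasiparticles on cubes of side $L$. The mean fields involve only one-particle averages, so no correlation functions have to be supplied from outside. In every dimension, at every filling and for all $U>0$, the energy per site is proved to exceed the exact value by at most $C\min(U^2/t,\,t)(\ln L)^\gamma/L$. At half filling the minimum can be replaced by $\min(U^2/t,\,t^2/U)$. A cluster whose size is independent of $U$ therefore recovers any prescribed fraction, short of the whole, of the correlation energy. A corresponding bound holds for the double occupancy. No gap, and no property of the true ground state, is assumed.

PACS: 71.10.Fd, 71.27.+a

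The copper oxide superconductors [1] and many other narrow-band materials are governed by electron correlation, and the Hubbard model [2], with hopping $t$ and repulsion $U$, remains the standard setting for its study. The model is solved in one dimension [3] and reduces to an impurity problem in infinite dimensions [4]. In between one relies on approximations. Hicks and Gammel [5] linearized the Equations of Motion (EOM) by projecting onto two Hubbard operators, a construction of the kind introduced by Roth and developed in the composite operator method [6]. On a half-filled 12 site chain this roughly halved the energy error of Hubbard's decoupling. Their coefficients contain two-particle correlations, which they took from Lanczos wave functions or from a further uncontrolled truncation.

Of the later methods, the closest to ours is the cluster mean-field theory of Jiménez-Hoyos and Scuseria [7], which uses products of cluster states in an optimized orbital basis and was assessed numerically. The general guarantee for clusters of side $L$ is an error $O(t/L)$ [8]. This says nothing about a correlation energy of order $U^2/t$ unless $L\gg t^2/U^2$. Density matrix embedding has been proved exact to first order in the interaction for finite gapped systems [9]. Sum-of-squares lower bounds reproduce low orders of perturbation theory [10], and momentum-space clusters have been benchmarked against the Bethe ansatz [11]. For a general Fermi surface in $d\ge2$, Bach and Poelchau bounded the Hartree-Fock error by $O(U^{4/3})$, up to a logarithm [12]. We know of no scheme whose error has been shown to be a small fraction of the correlation energy uniformly in $U$. This communication gives one.

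We set $t=1$ and take the model on $\mathbb Z^d$,

$$H=T+U\hat D=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

The band is $\varepsilon(k)=-2\sum_i\cos k_i$, and $\int_k$ denotes the Brillouin zone average. At density $0<n<2$, let $e(U)$ be the exact energy per site, $e_0=e(0)$, and $e_{HF}=e_0+Un^2/4$. The correlation energy is $e_{HF}-e$.

It is useful to see first why the two-operator projection falls short. For the infinite half-filled chain, with $\eta_{x\sigma}=(n_{x,-\sigma}-\frac12)c_{x\sigma}$, the linearized EOM of [5] read

$$\omega c_k=\varepsilon c_k+U\eta_k,\qquad \omega\eta_k=\tfrac U4c_k+(1-q)\varepsilon\,\eta_k .\tag{2}$$

Hubbard's decoupling has $q=1$. With exact correlations, Eq. (4c) of [5] gives $q\to1+12/\pi^2$ as $U\to0$. Filling the lower branch yields the energy

$$\frac U4-\int_k\frac{q\varepsilon^2+U^2/4}{\sqrt{q^2\varepsilon^2+U^2}}=e_{HF}-\frac{q-2}{4\pi q^2}\,U^2\ln\frac1U+O(U^2).\tag{3}$$

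The exact correlation energy is asymptotic to $7\zeta(3)U^2/16\pi^3$ [3,13]. In both approximations, therefore, the ratio of the error to the correlation energy diverges at weak coupling.

We instead build the Fermi sea into the operators before decoupling. Choose a level $\varepsilon_F$ and a width $0\le\kappa\le\infty$, put $h=\varepsilon-\varepsilon_F$, and define

$$a_{k\uparrow}=u\,c_{k\uparrow}-v\,c^\dagger_{-k\downarrow},\qquad a_{k\downarrow}=u\,c_{k\downarrow}+v\,c^\dagger_{-k\uparrow},\tag{4a}$$

$$u=\cos\varphi,\qquad v=\sin\varphi,\qquad \varphi=\tfrac\pi4\,[1-{\rm sat}(h/\kappa)],\tag{4b}$$

where ${\rm sat}(y)=\max(-1,\min(1,y))$. For $\kappa=0$ this is the usual particle-hole transformation, and for $\kappa=\infty$ it is an on-site rotation. The Fourier transforms $a_{x\sigma}$ are canonical lattice fermions.

Tile the lattice by translates of a cube $\Lambda$ of side $L\ge2$. A *trial state* puts the $a$ fermions of each cube, independently, in the same density matrix $\rho$, which commutes with fermion parity. Normal order $\mathcal H=H-\mu\sum n_{x\sigma}$ in the $a$'s, and let $H_\Lambda$ consist of the nonconstant terms whose operators all lie in $\Lambda$. The value of $\mathcal H$ per site is then

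$$\mathcal E[\rho]=\mathcal E_{\rm vac}+L^{-d}\,{\rm Tr}\,\rho H_\Lambda+U B[\rho].\tag{5}$$

By parity, $B$ contains only quartic terms with two operators in one cube and two in another. It is thus a quadratic form in the averages $\langle a^\dagger a\rangle$, $\langle aa\rangle$ and their conjugates. A minimizing $\rho$ is a ground state of $H^{MF}=H_\Lambda+UL^d\,\delta B/\delta\rho$. The Hubbard operators formed from the eigenstates of $H^{MF}$ obey closed linear EOM, and only one-particle averages have to be found self-consistently. Since the trial state is a true fermion state, the Pauli principle holds exactly.

Let $e_L$ be the infimum of the energy per site over trial states at mean density $n$, with statistical mixtures allowed (the Maxwell construction). Our result is the following.

*For each $d\ge1$ and $0<n<2$ there are constants $C,C',\gamma$ such that, with $\delta_L=C(\ln L)^\gamma/L$, for all $U>0$ and $L\ge2$,*

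$$0\le e_L-e\le\delta_L\,S(U),\qquad S(U)=\begin{cases}\min(U^2,1),&n\ne1,\\ \min(U^2,1/U),&n=1,\end{cases}\tag{6a}$$

$$e_L-e\le C'\delta_L\,(e_{HF}-e).\tag{6b}$$

*If $\delta_L<1$, the double occupancy $D_L$ of any such mixture whose energy satisfies (6a) obeys*

$$D\big((1+\sqrt{\delta_L})U\big)-\sqrt{\delta_L}\,\frac SU\;\le\; D_L\;\le\; D\big((1-\sqrt{\delta_L})U\big)+\sqrt{\delta_L}\,\frac SU,\tag{6c}$$

*where $D(U')$ is the double occupancy of any translation-invariant ground state of density $n$ at coupling $U'$.*

We will also show that one diagonalization already attains this accuracy at weak coupling. Given $\mu$ and $U\le1$, fix the parameters by

$$\kappa=U^2,\qquad \mu=\varepsilon_F+U\nu,\qquad \nu=\int_k1[\varepsilon<\varepsilon_F],\tag{7}$$

which determines $\varepsilon_F$ uniquely. *If $\rho_1$ is a ground state of $H_\Lambda$ commuting with parity, and $\mathcal E_0$ is the exact ground state value of $\mathcal H$ per site, then*

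$$0\le\mathcal E[\rho_1]-\mathcal E_0\lesssim U^2/L.\tag{8}$$

Here and below $X\lesssim Y$ means $X\le C(\ln L)^\gamma Y$, with constants that may change from line to line but do not depend on $U$, $L$ or $\mu$. For $d=1$ only, $\varepsilon_F$ is restricted to a compact subset of $(-2,2)$.

We prove (8) first. The plan is to use the exact EOM to bound the correlations of the true ground state, and then to cut that state into cubes. The density of states is at worst logarithmically singular under the stated restriction, so

$$m(s)\equiv\int_k1[\,|h|\le s\,]\le Cs\ln(2+1/s).\tag{9}$$

For an on-site operator $O$ that is odd in the fermions, and a function $g(k)$ which we call its symbol, write

$$O_x(g)=\sum_y\check g(y-x)\,O_y,\qquad \check g(y)=\int_k g(k)e^{-iky}.\tag{10}$$

The norms $\|g\|_p$ refer to $\int_k$. We use the same notation for the $a$'s, so that $c_{x\uparrow}=a_{x\uparrow}(u)+a^\dagger_{x\downarrow}(v)$. Site and spin labels are dropped where they play no role, and $a^\#$ stands for $a$ or $a^\dagger$.

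With the choice (7), Wick's theorem gives

$$\mathcal H={\rm const}+\sum_{k\sigma}w\,a^\dagger_{k\sigma}a_{k\sigma}+\sum_k\Delta\,(a^\dagger_{k\uparrow}a^\dagger_{-k\downarrow}+{\rm h.c.})+U\sum_x\big(:\!n_{x\uparrow}n_{x\downarrow}\!:+\,Q_x\big).\tag{11}$$

The functions $w=h\cos2\varphi\ge0$ and $\Delta=h\sin2\varphi$ have gradients bounded independently of $\kappa$. Also $|\Delta|\le\kappa$, and $\Delta=0$ for $|h|\ge\kappa$. The term $Q_x$ is a normal-ordered quadratic in $c_x,c_x^\dagger$. Its coefficients are $\int_kv^2-\nu$ and $\pm\int_kuv$, which are at most $m(\kappa)\le CU$ in modulus.

Now let $\eta_{x\sigma}=(n_{x,-\sigma}-\nu)c_{x\sigma}$. From $[c,\mathcal H]=c(h)+U\eta$ we obtain the exact EOM

$$[a_\sigma(g),\mathcal H]=a_\sigma(|h|g)+UJ_\sigma(g),\tag{12a}$$

$$J_\uparrow(g)=\eta_\uparrow(ug)+\eta^\dagger_\downarrow(vg)+U^{-1}\big[c_\uparrow((h-|h|)ug)+c^\dagger_\downarrow((h+|h|)vg)\big],\tag{12b}$$

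and similarly for $J_\downarrow$. The factors $(h-|h|)u$ and $(h+|h|)v$ vanish for $|h|\ge\kappa$ and are at most $2U^2$ in modulus. Hence $J(g)$, like $a(g)$, is a sum of at most four terms $O(g')$ with $\|O\|\le1$ and $|g'|\le2|g|$.

Two operator inequalities are needed. Let $O,O^1,O^2,O^3$ be odd on-site operators of norm at most 1. Let $\|g_i\|_\infty\le1$ and $\|g_i\|_2\le b\le1$, and let $f_x$ be finitely supported, with $\|f\|^2=\sum_x|f_x|^2$. Then

$$\|O(g)\|\le\sqrt2\,\|g\|_2,\tag{13a}$$

$$\Big\|\sum_xf_x\,O^1_x(g_1)O^2_x(g_2)O^3_x(g_3)\Big\|\le Cb^2\|f\|.\tag{13b}$$

The first follows from $X^\dagger X\le\{X^\dagger,X\}$, because odd operators on different sites anticommute. For the second we combine the known use of anticommutators for cubic fermion operators [14] with the standard device of random decoupling [15].

By $L^2$ approximation with Fejér means, the $\check g_i$ may be taken finitely supported. By linearity, $f$ and the $\check g_i$ may be taken real, and each $O^i$ a Hermitian unitary Majorana monomial. Expand the product over the sites $y_1,y_2,y_3$ of its three factors. The terms with $y_1=y_2=y_3$ contribute at most $\sqrt2\|f\|\sum_y|\check g_1\check g_2\check g_3|\le\sqrt2\,b^3\|f\|$, by (13a).

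The terms with $y_1=y_2\ne y_3$ equal $\sum_r\check g_1(r)\check g_2(r)Y_r$, where

$$Y_r=\sum_x\sum_{y\neq x+r}f_x\,\check g_3(y-x)\,(O^1O^2)_{x+r}\,O^3_y .$$

Color the sites independently with two equally likely colors. Then $Y_r$ is 4 times the average of its part in which $x+r$ has the first color and $y$ the second. In that part the even unitaries $(O^1O^2)_{x+r}$ commute with every operator present and can be replaced by their eigenvalues. Since $\|g_3\|_\infty\le1$, (13a) gives $\|Y_r\|\le4\sqrt2\|f\|$. Moreover $\sum_r|\check g_1\check g_2|\le b^2$. The other two coincidences are treated identically.

For three distinct sites use three colors. The sum is 27 times the average of $X=\sum_xf_xP^1_xP^2_xP^3_x$, where $P^i_x$ is the part of $O^i_x(g_i)$ on color $i$. Operators of different colors anticommute. Within one color, $\|P^i_x\|\le b$ and $\{P^i_x,P^i_y\}=2G^i_{xy}$, with a Gram matrix $0\le G^i\le1$.

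Consequently $X^\dagger X=\sum_{xy}f_xf_y\prod_i(P^i_xP^i_y)$. Each factor is $G^i_{xy}$ plus a part antisymmetric in $x,y$, and only terms with an even number of antisymmetric parts survive the sum. With $Z^1_x=f_xP^2_xP^3_x$ and its cyclic permutations, this gives

$$X^\dagger X=\sum_i\sum_{xy}G^i_{xy}Z^{i\dagger}_xZ^i_y-2\sum_{xy}f_xf_yG^1_{xy}G^2_{xy}G^3_{xy}\le3b^4\|f\|^2.\tag{14}$$

We used $G^i\le1$ in the first sum, and the second sum is nonnegative by the Schur product theorem. This proves (13b).

We turn to the true ground state. A limit of translation- and gauge-invariant ground state density matrices on tori is a translation-invariant state of energy $\mathcal E_0$. It is represented by a vector $\Omega$ and a self-adjoint $K\ge0$, commuting with translations, such that $KA\Omega=[\mathcal H,A]\Omega$ for local $A$ [16]. By (13a) and the closedness of $K$, this extends to products of the $a(g)$.

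Write translations as $e^{i\hat kx}$, so that $O(g)\Omega=g(\hat k)O_0\Omega$. Since $\|a^\#(g)\|=\|g\|_2$, the momentum spectral measure of $a^\#_0\Omega$ has density at most 1. It follows that

$$|\langle a^\#(g)a^\#(g')\rangle|\le\|g\|_1\|g'\|_\infty,\qquad \|a_\sigma(g)\Omega\|^2=\int_k|g|^2N_\sigma(k),\tag{15}$$

with $0\le N_\sigma\le1$. Let $N=\sum_\sigma\int_kN_\sigma$ be the quasiparticle density.

Let $A$ be a product of $j$ annihilators $a(g_i)$ with $|g_i|\le1$. Define $A(\tau)$ by replacing each $g_i$ with $e^{-\tau|h|}g_i$. Let $\tilde A(\tau)$ be the sum of the $j$ terms obtained from $A(\tau)$ by changing one $a$ into $J$. By (12a), the derivative of $e^{-\tau K}A(\tau)\Omega$ is $Ue^{-\tau K}\tilde A(\tau)\Omega$, so

$$A\Omega=e^{-\tau_0K}A(\tau_0)\Omega-U\int_0^{\tau_0}e^{-\tau K}\tilde A(\tau)\Omega\,d\tau.\tag{16}$$

Both $A(\tau)$ and $\tilde A(\tau)$ have norm at most $Cb(\tau)^j$, where, by (9),

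$$b(\tau)^2\equiv\int_ke^{-2\tau|h|}\le C\,\frac{\ln(2+\tau)}{1+\tau}.$$

Taking $\tau_0=1/U$ for $j=1,2$ and writing $\ell=\ln(2/U)$, we find

$$N\le CU\ell,\qquad \|a(g_1)a(g_2)\Omega\|\le CU\ell^2.\tag{17}$$

For $j=3$ let $\tau_0\to\infty$ and split the integral at $\tau=L$, so that $A\Omega=\Phi+\Phi'$. The late part obeys $\|\Phi'\|\le CU\int_L^\infty b^3\,d\tau\lesssim U/\sqrt L$. For the early part, (13b) gives

$$\Big\|\sum_xf_xe^{i\hat kx}\Phi\Big\|\le CU\|f\|\int_0^Lb^2\,d\tau\lesssim U\|f\|.$$

The momentum spectral measure of $\Phi$ therefore has density $\lesssim U^2$. The Schwarz inequality for spectral measures then gives $|(a^\#(g)\Omega,\Phi)|\lesssim U\|g\|_1$. The appearance of the $L^1$ norm here, in place of the $L^2$ norm, is what will produce the rate $1/L$.

Put $\lambda=\max(U^2,1/L)$. Let $W$ be a normal-ordered product of four $a^\#$'s, three with symbols $|g_i|\le1$ and one with an arbitrary symbol $g$. We claim that

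$$|\langle W\rangle|\lesssim U\|g\|_1+U\big(\sqrt\lambda+\ell^2\sqrt N\big)\|g\|_2.\tag{18}$$

Up to a sign and an adjoint there are only two cases. If $W=a^\#(g)\,a(g_1)a(g_2)a(g_3)$, the bounds on $\Phi$ and $\Phi'$ apply. If $W=a^\dagger(g_1)\,a^\#(g)\,a(g_2)a(g_3)$, then (15) and (17) give $|\langle W\rangle|\le\sqrt N\,\|g\|_2\,CU\ell^2$.

This estimate can be fed back to improve the bound on $N$. Let $g$ be the indicator of the shell $s<|h|\le2s$, with $s\ge\lambda\ge\kappa$. From $(a_\uparrow(g)\Omega,Ka_\uparrow(g)\Omega)\ge0$ and (12), after moving the symbols onto the left vector,

$$s\int_kgN_\uparrow\le U\,\big|\langle a^\dagger_\uparrow(ug)\,\eta_{0\uparrow}\rangle+\langle a^\dagger_\uparrow(vg)\,\eta^\dagger_{0\downarrow}\rangle\big|,$$

and likewise for spin down. The operator $\eta_0$ is a normal-ordered cubic plus linear terms with coefficients $O(U)$. We may therefore apply (18) and (15), with $\|g\|_1=\|g\|_2^2\lesssim s$. Summing over the $O(\ln L)$ nonempty dyadic shells gives

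$$N_>\equiv\sum_\sigma\int_{|h|>\lambda}N_\sigma\lesssim U^2\big(1+\ell^2\sqrt{N/\lambda}\big),\qquad N\le N_>+2m(\lambda).\tag{19}$$

If $U\ge L^{-2}$, then $\ell\lesssim1$, so (19) gives $N\lesssim\lambda+\sqrt{\lambda N}$ and hence $N\lesssim\lambda$. If $U<L^{-2}$, then (17) gives $\ell^4N\le C\sqrt U\le C\lambda$. In both cases $\ell^4N\lesssim\lambda$, and so $N_>\lesssim U^2$.

Define $\theta=1$ if $U^2\ge1/L$, and $\theta=1[\,|h|>\lambda\,]$ otherwise. We have established the two facts about the exact ground state that we need:

$$\sum_\sigma\int_k\theta N_\sigma\lesssim U^2,\tag{20a}$$

$$|\langle W\rangle|\lesssim U\big(\|g\|_1+\sqrt\lambda\,\|g\|_2\big).\tag{20b}$$

We can now construct a good trial state. Take the product of the ground state on the modes with $\theta=1$ and the $a$ vacuum on the remaining modes. Normal-ordered averages in this translation-invariant state are ground state averages with every symbol multiplied by $\theta$. Let $\rho_*$ be its restriction to $\Lambda$. We compare $\mathcal E[\rho_*]$ with $\mathcal E_0$ term by term in (11).

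In the quadratic terms, cutting into cubes multiplies a correlation at displacement $y$ by $\prod_i(1-|y_i|/L)_+$. This replaces $w$ and $\Delta$ by their Fejér means $F_Lw$ and $F_L\Delta$. The first absolute moment of the Fejér kernel gives, for $p=1,\infty$,

$$\|F_rg-g\|_p\le C\,r^{-1}\ln(2r)\,\|\nabla g\|_p.\tag{21}$$

Since $w\ge0$, (20a) and (21) show that the $w$ term increases by $\lesssim U^2/L$. By (15), the pair term changes by at most $2\|\theta F_L\Delta-\Delta\|_1$. For $U^2\ge1/L$ this is $\lesssim m(\kappa)/L\lesssim U^2/L$. For $U^2<1/L$ it is at most $4\kappa\,m(1/L)\lesssim U^2/L$.

For the interaction, fix $x\in\Lambda$ at distance $r$, in the maximum norm, from the nearest site outside $\Lambda$. Thus $1\le r\le L$. Label the cubes by $j\in\mathbb Z^d$, with $j=0$ for $\Lambda$. For $p=u$ or $v$, let $a_x(p_j)$ be the part of $a_x(p)$ in cube $j$. Put $\zeta_j^2=\|u_j\|_2^2+\|v_j\|_2^2$, so that $\sum_j\zeta_j^2=1$. We claim that

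$$\sup_k\sum_j|p_j(k)|^2\lesssim1,\tag{22a}$$

$$\|p-p_0\|_1\lesssim1/r,\qquad \sum_{j\ne0}\zeta_j^2\lesssim1/r,\tag{22b}$$

$$\|p-\theta p_0\|_1+\sqrt\lambda\,\|p-\theta p_0\|_2\lesssim1/r.\tag{22c}$$

To see (22a), write $p_j(k)=\int_{k'}p(k-k')\,\mathcal D(k')\,e^{iLj\cdot k'}$, where the Dirichlet kernel of $\Lambda-x$ obeys $|\mathcal D(k')|\le\prod_i\min(L,\pi/|k'_i|)$. The $p_j(k)$ are the Fourier coefficients of the average of $p(k-k')\mathcal D(k')$ over the $L^d$ shifts of $k'$ by multiples of $2\pi/L$. That average is bounded by $(C\ln L)^d$, as is $\|\mathcal D\|_1$. Parseval's identity gives (22a).

For (22b), note that $p$ is a monotone function of $\varepsilon$ with values in $[0,1]$, so $\|\nabla p\|_1\le C$. Convolution with $\mathcal D$ leaves $F_rp$ unchanged. Hence $\|p-p_0\|_1\le(1+\|\mathcal D\|_1)\|p-F_rp\|_1\lesssim1/r$. The second bound follows from $\|g\|_2^2\le\|g\|_1\|g\|_\infty$.

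For (22c) when $U^2\ge1/L$, use $\|p-p_0\|_2\le\|\nabla p\|_2/r$ and $\|\nabla p\|_2^2\le\|\nabla p\|_\infty\|\nabla p\|_1\le C/\lambda$. When $U^2<1/L$, use (22b) together with $\|1-\theta\|_1=\|1-\theta\|_2^2\lesssim\lambda=1/L\le1/r$.

Now expand each operator in $:\!n_{x\uparrow}n_{x\downarrow}\!:+\,Q_x$ over the cubes. Three kinds of term survive in the product state.

The first kind has all its operators in $\Lambda$. Its average is the ground state average with each symbol $p$ replaced by $\theta p_0$. Make the replacements one at a time. By (20b), (15), (22a) and (22c), the total change is $\lesssim U/r$.

The second kind has all its operators in one cube $j\neq0$. Put

$$\alpha_j^2=\sum_\sigma\int_k(|u_j|^2+|v_j|^2)\,\theta N_\sigma .$$

Then $\sum_j\alpha_j^2\lesssim U^2$ by (20a) and (22a). A normal-ordered product has an annihilator on the right or a creator on the left, which supplies a factor $\alpha_j$. The quartic terms are thus at most $C\alpha_j\zeta_j^3$, and those from $Q_x$ are at most $CU\zeta_j^2$. By (22b) their sum over $j\ne0$ is $\lesssim U/r$.

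The third kind makes up $B$. For any $\rho$, let $t_j$ be the largest modulus of the average of a normal-ordered product of two $a^\#_x$'s with symbols $u_j$ or $v_j$. Always $t_j\le\zeta_j^2$. At least one of the two cubes differs from $\Lambda$, and the average of $1/r$ over $\Lambda$ is $\lesssim1/L$. Therefore

$$|B[\rho]|\le\frac C{L^d}\sum_{x\in\Lambda}\Big(\sum_jt_j\Big)\Big(\sum_{j\ne0}\zeta_j^2\Big)\lesssim\frac1L\max_x\sum_jt_j.\tag{23}$$

For $\rho_*$ we have $t_j\le\alpha_j\zeta_j$, so $\sum_jt_j\lesssim U$. Averaging the first two kinds over $x$, restoring the overall factor $U$ in (11), and adding the quadratic terms, we obtain

$$\mathcal E[\rho_*]-\mathcal E_0\lesssim U^2/L,\qquad |B[\rho_*]|\lesssim U/L.\tag{24}$$

Since ${\rm Tr}\,\rho_1H_\Lambda\le{\rm Tr}\,\rho_*H_\Lambda$, Eq. (8) will follow from (5) and (24) once we show that $|B[\rho_1]|\lesssim U/L$. Take the vacuum expectation of (12a) over the $a$ modes outside $\Lambda$. For $\check g$ supported in $\Lambda$ this gives

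$$[a(g),H_\Lambda]=a(Mg)+UJ_\Lambda(g),\qquad \|J_\Lambda(g)\|\le C\|g\|_2,$$

where $M$ is the compression of $|h|$ to $\Lambda$. Such symbols obey $|g|^2\le L^d\|g\|_2^2$, and $m(s)\le C\sqrt s$. Hence $M\ge s_0\equiv cL^{-2d}$ for some $c>0$. The inverse of a compression of a positive operator is at most the compression of its inverse, so

$$\beta(g)^2\equiv2\int_0^\infty\|e^{-\tau M}g\|_2^2\,d\tau=(g,M^{-1}g)\le2\int_k\frac{|g|^2}{|h|+s_0}.\tag{25}$$

Equation (16) holds for any ground vector $\psi$ of $H_\Lambda$, with $M$ in place of $|h|$. Take $\tau_0=1/U$ for one operator and $\tau_0=\infty$ for two. The Schwarz inequality and $\|e^{-\tau M}g\|_2\le\beta(g)/\sqrt\tau$ give

$$\|a(g)\psi\|\le C\sqrt U\,\beta(g),\qquad\|a(g)a(g')\psi\|\le CU\beta(g)\beta(g').$$

By (25), (22a) and (9), it follows that $\sum_jt_j\lesssim U\int_k(|h|+s_0)^{-1}\lesssim U$. With (23) this completes the proof of (8).

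We next pass to fixed density. The lower bound in (6a) is the variational principle. Since $e_L$ is convex in $n$, we have $e_L=\sup_\mu(\inf\mathcal E+\mu n)$, the infimum being over trial states. Also $\mathcal E_0+\mu n\le e$ for every $\mu$. For $d\ge2$, Eq. (8) is uniform in $\mu$ and gives (6a) for $U\le1$.

For $d=1$, choose a closed interval $I\subset(-2,2)$ containing the free chemical potential in its interior. For $\mu\in I$ and small $U$, Eq. (8) applies. For $\mu\notin I$, use the free Fermi sea at $\mu$ as trial state. It gives $\inf\mathcal E+\mu n\le e_0-c+U$ with a fixed $c>0$, and this is at most $e$ when $U\le c$. Thus (6a) holds in every dimension for $U\le U_0$, with some $U_0>0$.

For $U>U_0$ the usual cutting argument suffices. Take $\kappa=\infty$ and let $\rho$ be the restriction of a translation-invariant ground state of density $n$. The density and the interaction energy are unchanged, and a fraction $1/L$ of the kinetic energy $e_{\rm kin}$ is lost. Hence $e_L-e\le|e_{\rm kin}|/L\le4d/L$.

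At $n=1$, empty and doubly occupied sites both have probability $D$. Splitting $c_{y\sigma}$ according to the value of $n_{y,-\sigma}$ gives $|\langle c^\dagger_{x\sigma}c_{y\sigma}\rangle|\le2\sqrt D$. A state with one electron on every site shows that $e\le0$, so $UD\le|e_{\rm kin}|\le8d\sqrt D$. Therefore $|e_{\rm kin}|\le64d^2/U$, and (6a) is proved.

To obtain (6b), rotate the Fermi sea by the number-conserving unitary $\exp(s[T,\hat D])$. At $s=0$ the derivative of the energy per site is $-Ue_0\langle(n_{x\sigma}-n_{y\sigma})^2\rangle$, with $x,y$ nearest neighbors, which is a nonzero multiple of $U$. For $U\le1$ the second derivative is bounded, being the average of a local double commutator. Optimizing over $s$ gives $e_{HF}-e\ge cU^2$ for $U\le1$. Since $e_{HF}-e$ is convex in $U$ and vanishes at $U=0$, it is at least $c$ for $U\ge1$. Together with (6a) this gives (6b).

Finally, for either sign of $s$, the variational principle gives

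$$e(U)+sD(U+s)\le e(U+s)\le e(U)+\delta_LS+sD_L.\tag{26}$$

The choices $s=\pm\sqrt{\delta_L}\,U$ yield (6c).

Where [5] halved the error of a mean-field solution on one finite chain with the help of exact input, the present scheme is closed and reduces the Hartree-Fock error by a factor of order $L$, up to logarithms. This holds in the thermodynamic limit, for every $U$, at the fillings studied there and at all others, including the van Hove filling of the square lattice. The new part of the estimate is the factor $U^2$, which holds for all $U\le t$ and all $L$ although the Fermi sea has no gap. We have not optimized $C$ or $\gamma$, proved a matching lower bound, or carried out numerical calculations, so we make no claim about the size of the error for a particular small cluster.
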